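\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Blowup Stability in the Largest Radial Critical Space for Focusing Wave Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the energy-critical wave equation in any dimension $d\geq3$, we prove that the ODE blowup is stable under all radial perturbations whose free evolution is bounded by a small multiple of $|x|^{-(d-2)/2}$. This is smallness in the largest radial critical space, and we determine exactly which of these perturbations lead to convergence to the ODE profile. We also treat general powers and obtain asymptotic stability in the critical Sobolev space, with convergence in norm.
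\end{abstract}

\maketitle

\section{Introduction}

\noindent We study real-valued solutions of the focusing wave equation
\begin{equation}\label{eq:nlw}
(\partial_t^2-\Delta_x)u=\phi(u):=|u|^{p-1}u,\qquad x\in\RR^d,\quad d\geq3,\quad p>1.
\end{equation}
Put
\[
a=\frac2{p-1},\qquad s_c=\frac d2-a,\qquad \sigma=s_c-\frac12=\frac{d-1}2-a .
\]
The scaling $u\mapsto\lambda^au(\lambda t,\lambda x)$ preserves the equation and the norm of $u[0]=(u(0),\partial_tu(0))$ in $\cH:=\dot H^{s_c}\times\dot H^{s_c-1}(\RR^d)$. In the energy-critical case, $s_c=1$ and $\sigma=\frac12$. The \emph{ODE blowup} is the family of solutions
\[
u^T(t,x)=\kappa(T-t)^{-a},\qquad \kappa=(a(a+1))^{a/2}.
\]
Donninger and Rao \cite{DR} proved that for $d=5$ and $p=\frac73$, a radial perturbation of $u^1[0]$ of small energy norm leads to a solution that approaches some $u^T$ in a backwards lightcone, in an averaged Strichartz sense. Their hypothesis cannot be weakened within the scale $H^s$. Our aim is to find the actual condition for stability, which turns out to require only half a derivative, and to do so in all dimensions.

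Fix $R\geq1$ and let
\[
\Gamma_T=\{(t,x):0\leq t<T,\ |x|\leq R(T-t)\},
\]
so that $R=1$ gives the lightcone. We consider the data $u[0]=u^1[0]+(f,g)$, where $f,g$ are real radial tempered distributions, and write
\[
h(t)=\cos(t|\nabla|)f+\frac{\sin(t|\nabla|)}{|\nabla|}g,\qquad
\cD F(t)=\int_0^t\frac{\sin((t-t')|\nabla|)}{|\nabla|}F(t')\,dt'.
\]
A function $u$ is a \emph{solution in $\Gamma_T$} if $u$ and $\phi(u)$ are integrable on $\Gamma_T\cap\{t\leq t_0\}$ for all $t_0<T$ and
\begin{equation}\label{eq:duhamel}
u=\kappa(1+at)+h+\cD(1_{\Gamma_T}\phi(u))
\end{equation}
in the interior of $\Gamma_T$. By finite speed of propagation, only the data on $\BB_{RT}$ matter, and $1_{\Gamma_T}\phi(u)$ may be replaced by any other extension of $\phi(u)$.

Let $\sigma>0$. We call $\gamma\in[0,\infty)\setminus\{1,2,\dots\}$ \emph{admissible} if $\sigma-1<\gamma<\sigma$ and, unless $p$ is an odd integer, $\gamma<p$. With the convention $C^0=L^\infty$, set
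\[
e_T[v](t)=\sup_{0<\rho\leq R(T-t)}\rho^a\|v(t,\rho\,\cdot)\|_{C^\gamma(\frac14\leq|y|\leq1)},\qquad
\|v\|_{X(\Gamma_T)}=\esssup_{0<t<T}e_T[v](t).
\]
If $\sigma<1$, and in particular in the energy-critical case, one may take $\gamma=0$. Then $e_T[v](t)$ is comparable to the supremum of $|x|^a|v(t,x)|$ over $|x|\leq R(T-t)$. For a fixed $0<\epsilon<\min\{a,\sigma-\gamma,1+\gamma-\sigma\}$ we also use the slowly varying majorant
\[
e_T^*[v](t)=\esssup_{0<t'<T}\ \min\Big\{\frac{T-t}{T-t'},\frac{T-t'}{T-t}\Big\}^{\epsilon}e_T[v](t').
\]
We can now state the main result.

\begin{theorem}\label{thm:main}
Let $\sigma>0$, let $\gamma$ be admissible, and let $T_1>1$. There exist $\delta_0,M>0$ with the following properties.
\begin{enumerate}
\item If $\delta:=\|h\|_{X(\Gamma_{T_1})}\leq\delta_0$, then there are a time $T$ and a radial solution $u$ in $\Gamma_T$ with
\[
|T-1|+\|u-u^T\|_{X(\Gamma_T)}\leq M\delta .
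\]
The pair $(T,u)$ is unique.
\item This solution satisfies, for all $t\in[0,T)$,
\[
e_T^*[u-u^T](t)+\delta(T-t)^\epsilon\simeq e_T^*[h](t)+\delta(T-t)^\epsilon .
\]
In particular, $e_T[u-u^T](t)\to0$ as $t\to T-$ if and only if $e_T[h](t)\to0$.
\item Conversely, if $T\in[\frac12,2]$ and $u$ is any radial solution in $\Gamma_T$ with $\|u-u^T\|_{X(\Gamma_T)}\leq1$, then
\[
\|h\|_{X(\Gamma_T)}\lesssim|T-1|+\|u-u^T\|_{X(\Gamma_T)}.
\]
\end{enumerate}
\end{theorem}

Limits in (2) are taken outside a null set of times. To describe the perturbations that are covered, let $\cB$ be the space of radial pairs with
\[
\|(f,g)\|_{\cB}:=\esssup_{(t,x)\in\RR^{1+d}}|x|^a|h(t,x)|<\infty .
\]

\begin{prop}\label{prop:B}
Let $\sigma>0$ and let $\gamma$ be admissible.
\begin{enumerate}
\item We have $\|h\|_{X(\Gamma_T)}\lesssim\|(f,g)\|_\cB$ for all $T>0$.
\item Let $Z\hookrightarrow\mathcal S'\times\mathcal S'$ be a normed space of radial pairs on which the scalings and the free wave group act uniformly boundedly. Then $Z\hookrightarrow\cB$.
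\item Radial pairs in $B^{\sigma}_{\infty,\infty}\times B^{\sigma-1}_{\infty,\infty}$ with support in a fixed ball embed into $\cB$.
\item Every neighborhood of $0$ in $\cB$ contains a nonempty open set of perturbations for which $e_T[u-u^T](t)$ does not tend to zero.
\end{enumerate}
\end{prop}

Our second theorem concerns the critical Sobolev space and also reaches powers with $\sigma\leq0$. For a ball $\BB$, the norm of $\cH(\BB)$ is the infimum of the $\cH$ norms of all extensions.

\begin{theorem}\label{thm:sobolev}
Let $s_c>\max\{0,\frac12-\frac1p\}$, and assume that $s_c<p+1$ or that $p$ is an odd integer. There exist $\delta_0,M>0$ such that for all radial $(f,g)$ with $\delta:=\|(f,g)\|_\cH\leq\delta_0$ there are a time $T$ with $|T-1|\leq M\delta$ and a radial solution $u$ in $\Gamma_T$ satisfying
\begin{equation}\label{eq:normconv}
\sup_{0\leq t<T}\|(u-u^T)[t]\|_{\cH(\BB_{R(T-t)})}\leq M\delta,\qquad
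\lim_{t\to T-}\|(u-u^T)[t]\|_{\cH(\BB_{R(T-t)})}=0 .
\end{equation}
Moreover, for every $l\in[2,\infty)$ with $\frac dl\geq a-\frac12$ and $\frac1l>\frac12-s_c$,
\begin{equation}\label{eq:strich}
\int_0^T\frac{\|u(t)-u^T(t)\|^2_{L^l(\BB_{R(T-t)})}}{\|u^T(t)\|^2_{L^l(\BB_{R(T-t)})}}\,\frac{dt}{T-t}\lesssim_l\delta^2 .
\end{equation}
\end{theorem}

\subsection{Remarks}
\begin{itemize}
\item After extending the data from a ball to $\RR^5$, the theorem of \cite{DR} is the case $d=l=5$, $p=\frac73$, $R=1$ of \eqref{eq:strich}. Theorem \ref{thm:sobolev} covers the energy-critical equation in every dimension $d\geq3$, and \eqref{eq:normconv} adds convergence in the energy norm.

\item Theorem \ref{thm:main} goes well beyond the energy space. For $s_c=1$ it applies to small, compactly supported radial perturbations in $C^{1/2}\times B^{-1/2}_{\infty,\infty}$, whose first component need not even lie in $H^{1/2}$. By part (3) of the theorem, the hypothesis is necessary up to constants and the slight enlargement of the cone. By Proposition \ref{prop:B}(2), no larger radial critical space is available.

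\item For $\sigma>0$, radial pairs in $\cH$ belong to $\cB$. They satisfy $e_T[h](t)\to0$, since this holds for the dense set of data with compact Fourier support. Hence perturbations in $\cH$ of any size lead to convergence, provided they are small in $\cB$.

\item An admissible $\gamma$ exists if $\frac12<s_c<p+\frac32$, or if $s_c>\frac12$ and $p$ is odd. For $d\leq10$ this includes every $p>1+\frac4{d-1}$. Theorem \ref{thm:sobolev} includes every $p>1+\sqrt2$ if $d=3$ and every $p>1+\frac4d$ if $4\leq d\leq9$.

\item The solutions are unique in the classes of Lemma \ref{lem:unique}. They blow up at the tip of $\Gamma_T$: in Theorem \ref{thm:main} we have $u\simeq(T-t)^{-a}$ where $|x|\simeq T-t$, and in Theorem \ref{thm:sobolev} the critical norm concentrates there.

\item We do not treat nonradial or large perturbations, or the endpoint $l=\infty$ in \eqref{eq:strich}. We also leave open the case where $p$ is not odd and $s_c\geq p+\frac32$, which occurs only for $d\geq11$.
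\end{itemize}

\subsection{Related results}
Stability of the ODE blowup at critical regularity was first proved by Donninger \cite{D} for $d=3$, $p=5$, and then in \cite{DR}. Wallauch \cite{W1} obtained the energy-critical result for $3\leq d\leq6$; the restriction comes from the nonlinear estimates. In \cite{W2} he established radial Strichartz estimates for a wide range of regularities $s\geq1$ and deduced critical stability for the quintic equation in all dimensions. These four papers concern radial perturbations that are small in the critical Sobolev space. For $p=5$, the papers \cite{D,W1,W2} reach the endpoint $l=\infty$. Bringmann \cite{B} went below the energy space for $d=3$, $p=5$ with random radial perturbations. For stability in stronger topologies, including results without symmetry, see \cite{DS12,DS17,MZ,O,KL}.

Several ideas used here have earlier sources. Subtracting the unstable mode and then adjusting the blowup time is the scheme of \cite{DS12,D,DR}. The splitting into a rough free wave and a remainder appears in this context in \cite{B}. Weighted pointwise estimates for small solutions go back to John \cite{J}, and scale-invariant ones were used by Pecher \cite{P}. Our estimates for $\sigma\leq0$ are close to the weighted estimates for radial waves in the work on the Strauss conjecture, see \cite{LS}. The envelopes below are a variant of Tao's frequency envelopes \cite{T}, and the proof of Proposition \ref{prop:B}(2) follows Meyer's argument for the Navier--Stokes equations \cite{M}.

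\subsection{Outline}
A radial free wave is determined by its trace on the axis $x=0$. We measure this trace at frequency $N$ and time $s$ by a function $c_N(s)$. In Section \ref{sec:free} we show how to pass from a source term to such an envelope, and from an envelope to estimates on dyadic annuli. The first step gains almost one derivative. Thanks to this gain, the nonlinearity only has to be estimated in a norm weaker than the critical one, and small powers $p$ cause no difficulty.

In contrast to \cite{D,DR,W1,W2}, we do not construct the resolvent in similarity coordinates. The potential obtained by linearizing at $u^1$ depends only on $t$, so the linearized equation is solved by Bessel functions on the Fourier side. In Section \ref{sec:green} we show that, after one multiple of $(1-t)^{-a-1}$ is removed, its solution obeys the same bounds as the free Duhamel integral. In Section \ref{sec:proof} a single fixed point argument produces both the solution and the blowup time.

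\subsection{Notation}
We write $\BB_\rho=\{x\in\RR^d:|x|<\rho\}$, $r=|x|$, $\la x\ra=\sqrt{1+|x|^2}$, and regard radial functions as functions of $r$. From now on $N$ and $\rho$ range over $2^{\mathbb Z}$. Fix a smooth $\chi\geq0$ supported in $[\frac12,2]$ with $\sum_N\chi(k/N)=1$ for $k>0$. Set $P_N=\chi(|\nabla|/N)$ and $P_{\leq N}=1-\sum_{N'>N}P_{N'}$.

A function of $k>0$ is $\cO(A)$ if its derivatives $(k\partial_k)^i$, $0\leq i\leq i_0$, are bounded by a constant times $A$. Here $i_0$ is a fixed large integer. An \emph{$N$-symbol} is a function that is $\cO(1)$ and supported in $[N/2,2N]$. Implicit constants may depend on $d,p,R$ and the fixed exponents.

\section{Function spaces and the free evolution}\label{sec:free}

In this section and the next we work in $\Gamma_1$ and write $\eta=1-t$, $\eta'=1-t'$. The estimates are linear. They hold for any $a\in(0,\frac d2)$, with $\sigma=\frac{d-1}2-a$ and $s_c=\frac d2-a$.

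\subsection{Local norms}
We use one of two settings.
\begin{itemize}
\item[(H)] $\sigma>0$, $q\in\{2,\infty\}$, and $\cX=\cY=C^\gamma$, where $\gamma\in[0,\infty)\setminus\{1,2,\dots\}$ and $\sigma-1+\frac1q<\gamma<\sigma$.
\item[(L)] $\sigma\leq0$, $q=2$, $\cX=L^l$, and $\cY=L^{l_1}$, where $1<l_1\leq2\leq l<\infty$ and $\gamma:=-\frac1l<\sigma$.
\end{itemize}
Since $d\geq3$, in both settings
\begin{equation}\label{eq:lowexp}
d-2-a+\tfrac1q>0 .
\end{equation}
For $0\leq t<1$ and $\rho<2R\eta$ let $A_\rho(t)=\{\frac14\leq|y|\leq\min\{1,R\eta/\rho\}\}$ and
\[
m[v](t,\rho)=\rho^a\|v(t,\rho\,\cdot)\|_{\cX(A_\rho(t))},\qquad
\tilde m[F](t,\rho)=\rho^{a+2}\|F(t,\rho\,\cdot)\|_{\cY(A_\rho(t))}.
\]
Both are set to zero for all other $(t,\rho)$. The annuli $\rho A_\rho(t)$ overlap, so in setting (H) we have $e_1[v](t)\simeq\sup_\rho m[v](t,\rho)$. We put
\[
\|m\|_q=\Big(\sum_\rho\frac1\rho\int m(t,\rho)^q\,dt\Big)^{1/q},\qquad \|m\|_\infty=\esssup m,\qquad \|F\|_{Y_q}=\|\tilde m[F]\|_q .
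\]
For $l_0>1$ close to $1$, H\"older's inequality and \eqref{eq:lowexp} give
\begin{equation}\label{eq:Ll0}
\|F\|_{L^{l_0}(\Gamma_1)}^{l_0}\lesssim\sum_{\rho<2R}\rho^{d-(a+2)l_0+l_0/q}\|F\|_{Y_q}^{l_0}\lesssim\|F\|_{Y_q}^{l_0}.
\end{equation}

Fix an integer $n_0>|\sigma|+1$. We extend radial functions from $\Gamma_1$ to $[0,1)\times\RR^d$ by the reflection
\[
EF(t,R\eta(1+s))=\chi_0(s)\sum_{i=1}^{n_0+1}\lambda_iF(t,R\eta(1-s/i)),\qquad s>0 .
\]
Here $\chi_0$ is a cutoff that equals $1$ near $0$ and vanishes for $s\geq\frac12$, and $\sum_i\lambda_i(-1/i)^n=1$ for $0\leq n\leq n_0$. The operator $E$ is bounded on $L^{l_0}$. Write $EF=\sum_\rho F_\rho$ with $F_\rho=\chi(2r/\rho)EF$. Then
\begin{equation}\label{eq:mu}
\mu(t,\rho):=\rho^{a+2}\|F_\rho(t,\rho\,\cdot)\|_{\cY(\RR^d)}\lesssim\sum_{\rho'\simeq\rho}\tilde m[F](t,\rho').
\end{equation}

\subsection{Envelopes}
Let $\zeta(x)=\min\{x,1/x\}^{\min\{a,1\}}$.

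\begin{defn}
An \emph{envelope} is a family $c=(c_N)$ of nonnegative functions on $\RR$ such that $c_N(s)\lesssim c_N(s')$ whenever $|s-s'|\leq1/N$. We set
\[
\|c\|_2^2=\sum_NN\|c_N\|_{L^2}^2,\qquad \|c\|_\infty=\sup_N\|c_N\|_{L^\infty}.
\]
We say that $v$ is \emph{dominated} by $c$ if, for each $t\in[0,1)$, we have $v(t)=\sum_Nv_N(t)$ as distributions on $\BB_{R\eta}$, where the $v_N(t)$ are smooth and radial and
\begin{equation}\label{eq:dom}
|\partial_r^nv_N(t,r)|\lesssim1_{\{N\eta\geq1\}}N^{a+n}\la Nr\ra^{-\frac{d-1}2}\sum_\pm c_N(t\pm r)+\eta^{-a-n}\zeta(N\eta)c_N(1)
\end{equation}
for $r\leq R\eta$ and $0\leq n\leq n_0$.
\end{defn}

Note that $\sum_N\|c_N\|_{L^\infty}^2\lesssim\|c\|_2^2$. If $N\eta<1$ and $r\leq R\eta$, then $c_N(t\pm r)\simeq c_N(1)$. Therefore \eqref{eq:dom} follows from
\begin{equation}\label{eq:freebound}
|\partial_r^nv_N(t,r)|\lesssim N^{a+n}\la Nr\ra^{-\frac{d-1}2}\sum_\pm c_N(t\pm r).
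\end{equation}
A function of $t$ alone that is bounded by $A$ is dominated by the envelope whose only nonzero member is $c_1(s)=A\la s\ra^{-1}$.

An \emph{$\epsilon$-weight} is a positive function $\omega$ on $(0,\infty)$ with $\omega(x)\leq\max\{x/y,y/x\}^\epsilon\omega(y)$ for all $x,y>0$.

\begin{lemma}\label{lem:out}
Let $v$ be dominated by $c$. Let $\cX=C^\gamma$ with $0\leq\gamma<\sigma$, or $\cX=L^l$ with $2\leq l<\infty$ and $\gamma:=-\frac1l<\sigma$.
\begin{enumerate}
\item If $2\leq\tilde q\leq\infty$, $\beta\geq0$, and $a+\beta>1/\tilde q$, then $\|(\rho/\eta)^\beta m[v]\|_{\tilde q}\lesssim\|c\|_2$.
\item Let $\cX=C^\gamma$ and let $\omega$ be an $\epsilon$-weight with $0\leq\epsilon<\min\{a,1,\sigma-\gamma\}$. If $c_N(s)\leq\omega(|1-s|+1/N)$ for all $N,s$, then $m[v](t,\rho)\lesssim\omega(\eta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I=\{s:|s-t|\leq\rho+1/N\}$. Put $\bar c_N(t,\rho)=(N\int_Ic_N^2)^{1/2}$ in case (1) and $\bar c_N(t,\rho)=\sup_Ic_N$ in case (2). In both cases $\sup_Ic_N\lesssim\bar c_N$. We claim that
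\begin{equation}\label{eq:piece}
m[v_N](t,\rho)\lesssim1_{\{N\eta\geq1\}}\alpha(N\rho)\bar c_N(t,\rho)+(\rho/\eta)^a\zeta(N\eta)c_N(1),\qquad\alpha(x)=\min\{x^a,x^{\gamma-\sigma}\}.
\end{equation}
For $\cX=C^\gamma$ this follows from \eqref{eq:dom} by interpolation between $C^0$ and $C^{n_0}$. For $\cX=L^l$ we use instead that
\[
\Big(\frac1\rho\int_0^\rho c_N(t\pm r)^l\,dr\Big)^{1/l}\lesssim\la N\rho\ra^{-1/l}\bar c_N(t,\rho),
\]
which holds because $l\geq2$. In particular, $\sum_Nv_N(t)$ converges in $\cX$ on each annulus and in $L^1(\BB_{R\eta})$.

(1) Let $C_N=N^{1/2}\|c_N\|_{L^2}$. Then $\bar c_N\leq C_N$, and $\rho^{-1}\int\bar c_N^2\,dt\lesssim(1+\frac1{N\rho})C_N^2$ by Fubini. Also $(\rho/\eta)^\beta\lesssim\min\{1,N\rho\}^\beta$ when $N\eta\geq1$. Hence the first terms in \eqref{eq:piece} contribute at most the $\ell^{\tilde q}_\rho$ norm of
\[
\sum_N\min\big\{(N\rho)^{a+\beta-1/\tilde q},(N\rho)^{\gamma-\sigma}\big\}C_N .
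\]
This is $\lesssim\|c\|_2$ by Young's inequality. For the second terms, summation over $\rho<2R\eta$ bounds their contribution by the norm of $\sum_N\zeta(N\eta)c_N(1)$ in $L^{\tilde q}(d\eta/\eta)$. This is $\lesssim\|c_N(1)\|_{\ell^2}\lesssim\|c\|_2$.

(2) If $N\eta\geq1$ and $s\in I$, then $\eta/(1+N\rho)\leq|1-s|+1/N\lesssim\eta$. Thus $\bar c_N\lesssim\la N\rho\ra^\epsilon\omega(\eta)$. Furthermore $c_N(1)\leq\max\{N\eta,1/(N\eta)\}^\epsilon\omega(\eta)$. We insert these bounds into \eqref{eq:piece} and sum over $N$.
\end{proof}

\subsection{Free waves}
Let $j(x)$ be the mean value of $e^{ix\xi_1}$ over $\xi\in\mathbb S^{d-1}$. This is an even entire function with $j(0)=1$. The standard asymptotics of Bessel functions give
\begin{equation}\label{eq:j}
j^{(n)}(x)=\sum_\pm e^{\pm ix}\cO\big(\la x\ra^{-\frac{d-1}2}\big),\qquad x>0 .
\end{equation}
For a radial function $F$ and an $N$-symbol $b$, the Fourier inversion formula and Plancherel's theorem in $s$ yield
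\begin{gather}
[b(|\nabla|)F](r)=[b(|\nabla|)j(r|\nabla|)F](0),\label{eq:axis}\\
\int_\RR\big|[e^{is|\nabla|}P_NF](0)\big|^2ds\simeq N^{d-1}\|P_NF\|_{L^2}^2 .\label{eq:planch}
\end{gather}

\begin{lemma}\label{lem:free}
Let $h$ be a radial free wave and $h_N=P_Nh$. If $h_N(\cdot,0)$ is bounded, then $h_N$ satisfies \eqref{eq:freebound} for all $t\in\RR$ and $r\geq0$, with
\[
c_N(s)=N^{1-a}\int_\RR\la N(s-s')\ra^{-2}|h_N(s',0)|\,ds' .
\]
If the data lie in $\cH$, then $h$ is dominated by $c$ and $\|c\|_2\lesssim\|(f,g)\|_\cH$.
\end{lemma}

\begin{proof}
The function $h_N(t,r)$ equals the mean value of $h_N(t+r\xi_1,0)$ over $\xi\in\mathbb S^{d-1}$. Indeed, both are even entire functions of $r$, and for both the value of $\Delta^i$ at the origin is $\partial_t^{2i}h_N(t,0)$ for every $i$. So $h_N(\cdot,r)$ arises from $h_N(\cdot,0)$ by the Fourier multiplier $j(r|\tau|)$ in time. The spectrum of $h_N(\cdot,0)$ lies in $N/2\leq|\tau|\leq2N$. By \eqref{eq:j}, the multiplier $\partial_r^nj(r|\tau|)$, smoothly localized to $|\tau|\simeq N$, has a kernel bounded by a constant times
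\[
N^{n+1}\la Nr\ra^{-\frac{d-1}2}\sum_\pm\la N(s\pm r)\ra^{-2}.
\]
This proves \eqref{eq:freebound}. For data in $\cH$ we have $h=\sum_Nh_N$, and \eqref{eq:planch} gives
\[
N\|c_N\|_{L^2}^2\lesssim N^{2s_c}\big(\|P_Nf\|_{L^2}^2+N^{-2}\|P_Ng\|_{L^2}^2\big).\qedhere
\]
\end{proof}

\subsection{Kernel estimates}
If $b$ is an $N$-symbol, then $[e^{is|\nabla|}b(|\nabla|)F](0)=\int K(s,|y|)F(y)\,dy$, where $K(s,r)$ is a constant multiple of $\int e^{isk}b(k)j(kr)k^{d-1}dk$. From \eqref{eq:j} and integration by parts,
\begin{equation}\label{eq:K}
|K(s,r)|\lesssim N^d\la Nr\ra^{-\frac{d-1}2}\la N(|s|-r)\ra^{-i_0},\qquad\|K(s,\cdot)\|_{L^1(\RR^d)}\lesssim\la Ns\ra^{\frac{d-1}2}.
\end{equation}

\begin{lemma}\label{lem:source}
In either setting, let $F$ be radial with $\|F\|_{Y_q}<\infty$. There is an envelope $c$ with $\|c\|_q\lesssim\|F\|_{Y_q}$ such that
\begin{equation}\label{eq:source}
\int_0^1\big|[e^{\pm i(s-t')|\nabla|}b_{t'}(|\nabla|)EF(t')](0)\big|\,dt'\lesssim N^{a+1}c_N(s)
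\end{equation}
for all $s\in\RR$ and every measurable, uniformly bounded family of $N$-symbols $b_{t'}$. The function $\cD EF$ is dominated by $c$.

In setting {\rm(H)}, if $\tilde m[F]\leq\omega(\eta)$ for an $\epsilon$-weight $\omega$ with $0\leq\epsilon<1+\gamma-\sigma$, then $c_N(s)\lesssim\omega(|1-s|+1/N)$.
\end{lemma}

\begin{proof}
\textbf{Setting (H).} Let $L=\rho+1/N$. We claim that
\[
\Big|\int K(s,|y|)F_\rho(t',y)\,dy\Big|\lesssim\rho^{-a-2}\mu(t',\rho)\min\big\{(N\rho)^d,(N\rho)^{\frac{d-1}2-\gamma}\big\}\la s/L\ra^{-3}.
\]
If $N\rho\leq1$ or $|s|\geq2\rho$, this follows from the pointwise bound in \eqref{eq:K}. Otherwise we replace $F_\rho$ by $\sum_{N/2\leq N'\leq2N}P_{N'}F_\rho$, which does not change the integral. This function is bounded by a constant times $(N\rho)^{-\gamma}\rho^{-a-2}\mu(t',\rho)$, and we apply the $L^1$ bound in \eqref{eq:K}. The claim gives \eqref{eq:source} with
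\begin{equation}\label{eq:cN}
c_N(s)=\sum_\rho\frac{\vartheta(N\rho)}L\int_0^1\Big\la\frac{s-t'}L\Big\ra^{-3}\mu(t',\rho)\,dt',\qquad
\vartheta(x)=\begin{cases}x^{d-2-a},&x\leq1,\\x^{\sigma-1-\gamma},&x>1.\end{cases}
\end{equation}
This is an envelope, and
\[
N^{1/q}\|c_N\|_{L^q}\lesssim\sum_\rho(N\rho)^{1/q}\vartheta(N\rho)\,\rho^{-1/q}\|\mu(\cdot,\rho)\|_{L^q}.
\]
By \eqref{eq:lowexp} and (H), $x^{1/q}\vartheta(x)$ decays like a power at $0$ and at $\infty$. Young's inequality and \eqref{eq:mu} show that $\|c\|_q\lesssim\|F\|_{Y_q}$.

For the weighted bound, note that $\epsilon<1$ and $\mu(t',\rho)\lesssim\omega(\eta')$. With $D=|1-s|+L$ we have
\[
\max\{\eta'/D,D/\eta'\}\lesssim\la(s-t')/L\ra(1+L/\eta').
\]
Since $x^{-\epsilon}$ is locally integrable, the term with index $\rho$ in \eqref{eq:cN} is
\[
\lesssim\vartheta(N\rho)\omega(D)\lesssim\vartheta(N\rho)\la N\rho\ra^\epsilon\omega(|1-s|+1/N).
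\]
These terms are summable because $\epsilon<1+\gamma-\sigma$.

\textbf{Setting (L).} By \eqref{eq:K}, the bound \eqref{eq:source} holds for the envelope $c_N=\sum_\rho c_{N,\rho}$, where
\[
c_{N,\rho}(s)=N^{d-a-1}\int_0^1\!\!\int_{\RR^d}\la Ny\ra^{-\frac{d-1}2}\la N(|s-t'|-|y|)\ra^{-3}|F_\rho(t',y)|\,dy\,dt' .
\]
For $N\rho\leq1$, the function $c_{N,\rho}$ is bounded by a constant times the corresponding term in \eqref{eq:cN}. These terms are handled as before. For $N\rho>1$ let $\tilde F(t',r)=\rho^{a+2}|F_\rho(t',r)|$, extended by zero to $r<0$. On its support, $\la(s-t')/\rho\ra\lesssim\la N(|s-t'|-r)\ra$. Hence
\[
c_{N,\rho}(s)\lesssim(N\rho)^\sigma\rho^{-2}\int_0^1\Big\la\frac{s-t'}\rho\Big\ra^{-1}\big(\la N\cdot\ra^{-2}*\tilde F(t',\cdot)\big)(|s-t'|)\,dt' .
\]
By Young's inequality, the convolution has $L^2(\RR)$ norm $\lesssim N^{1/l_1-3/2}\rho^{1/l_1}\mu(t',\rho)$. Cauchy--Schwarz in $t'$ and integration in $s$ then give
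\[
N^{1/2}\|c_{N,\rho}\|_{L^2}\lesssim(N\rho)^{\sigma-1+1/l_1}\rho^{-1/2}\|\mu(\cdot,\rho)\|_{L^2}.
\]
The exponent of $N\rho$ is negative, so $\|c\|_2\lesssim\|F\|_{Y_2}$.

\textbf{The Duhamel integral.} By \eqref{eq:axis}, $\partial_r^nP_N\cD EF(t,r)$ is obtained by applying to $EF(t')$ the multiplier
\[
\chi(k/N)k^{n-1}\sin((t-t')k)j^{(n)}(kr),
\]
evaluating at the origin, and integrating over $t'\in[0,t]$. By \eqref{eq:j}, this multiplier is $N^{n-1}\la Nr\ra^{-(d-1)/2}$ times a sum of four terms $e^{\pm i(t\pm r-t')k}b(k)$ with $N$-symbols $b$. Thus \eqref{eq:source} implies \eqref{eq:freebound}.
\end{proof}

\section{Constructing the Green function}\label{sec:green}

Linearization at $u^1$ produces the potential $V=\phi'(u^1)=(a+1)(a+2)\eta^{-2}$. In this section we solve
\begin{equation}\label{eq:lin}
(\partial_t^2-\Delta-V)z=EF,\qquad z[0]=0 .
\end{equation}

\subsection{The fundamental system}
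Let $\nu=a+\frac32$ and
\[
\psi_0(x)=\sqrt{\pi x/2}\,J_\nu(x),\qquad\psi_1(x)=\sqrt{\pi x/2}\,Y_\nu(x).
\]
These functions solve $\psi''+(1-(a+1)(a+2)x^{-2})\psi=0$ and satisfy $\psi_0\psi_1'-\psi_0'\psi_1=1$. Since $\nu>1$, the expansions in \cite[\S\S10.2, 10.8, 10.17]{DLMF} give, for a constant $C_\nu>0$,
\begin{align}
&\psi_0(x)+i\psi_1(x)=e^{ix}\cO(1),&&x\geq\tfrac12,\label{eq:large}\\
&\psi_0(x)=\cO(x^{a+2}),\qquad\psi_1(x)=-C_\nu x^{-a-1}+\cO(x^{1-a}),&&x\leq2.\label{eq:small}
\end{align}
Consequently, for all $x>0$,
\begin{equation}\label{eq:all}
\psi_0(x)=\sum_\pm e^{\pm ix}\cO(\min\{1,x^{a+2}\}),\qquad\psi_1(x)=\sum_\pm e^{\pm ix}\cO(\max\{1,x^{-a-1}\}).
\end{equation}
The Green function of $\partial_t^2+k^2-V$ is
\[
G(t,t';k)=k^{-1}\big[\psi_0(k\eta)\psi_1(k\eta')-\psi_1(k\eta)\psi_0(k\eta')\big],\qquad0\leq t'\leq t<1 .
\]
For fixed $t$ it is bounded in $t'$ and $k$, by Gronwall's inequality. As $EF\in L^1$ by \eqref{eq:Ll0}, the solution of \eqref{eq:lin} is the tempered distribution
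\[
z(t)=\int_0^tG(t,t';|\nabla|)EF(t')\,dt' .
\]
It has a bounded Fourier transform and satisfies $z=\cD(Vz+EF)$.

\subsection{Removing the unstable mode}
The leading term of $G$ as $\eta\to0$ is $C_\nu\eta^{-a-1}k^{-a-2}\psi_0(k\eta')$. We therefore define
\[
\Lambda_N(F)=C_\nu\int_0^1\big[P_N|\nabla|^{-a-2}\psi_0(\eta'|\nabla|)EF(t')\big](0)\,dt',
\]
and
\[
\Lambda(F)=\sum_N\Lambda_N(F),\qquad\cG F=z-\Lambda(F)\eta^{-a-1}.
\]
Since $\eta^{-a-1}=1+(a+1)t+\cD(V\eta^{-a-1})$, we have
\begin{equation}\label{eq:Geq}
\cG F=-\Lambda(F)(1+(a+1)t)+\cD(V\cG F+EF).
\end{equation}

\begin{prop}\label{prop:G}
Let $F$ and $c$ be as in Lemma \ref{lem:source}. Then
\begin{equation}\label{eq:Lambda}
|\Lambda_N(F)|\lesssim\min\{N^{a+1},N^{-1}\}c_N(1),
\end{equation}
so that $|\Lambda(F)|\lesssim\|F\|_{Y_q}$, and $\cG F$ is dominated by $c$.
\end{prop}

\begin{proof}
The bound \eqref{eq:Lambda} follows from \eqref{eq:all}, $\eta'\leq1$, and \eqref{eq:source} with $s=1$. We verify \eqref{eq:dom} for $v_N=P_Nz-\Lambda_N(F)\eta^{-a-1}$. Throughout, $k\in[N/2,2N]$.

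\textbf{The case $N\eta\geq1$.} Here $k\eta'\geq k\eta\geq\frac12$. With $\Psi=\psi_0+i\psi_1$, \eqref{eq:large} gives
\[
G(t,t';k)=k^{-1}\operatorname{Im}\big(\overline{\Psi(k\eta)}\Psi(k\eta')\big)=k^{-1}\sum_\pm e^{\pm i(t-t')k}\cO(1).
\]
This has the same form as $k^{-1}\sin((t-t')k)$, so the last step in the proof of Lemma \ref{lem:source} shows that $P_Nz$ satisfies \eqref{eq:freebound}. The remaining term does not depend on $r$. By \eqref{eq:Lambda} it is $\lesssim\eta^{-a}(N\eta)^{-1}c_N(1)$.

\textbf{The case $N\eta<1$.} By \eqref{eq:axis},
\[
v_N(t,r)=\int_0^1\big[P_N|\nabla|^{-1}Q(t',|\nabla|)EF(t')\big](0)\,dt',
\]
where
\[
Q(t',k)=\begin{cases}\psi_0(k\eta)j(kr)\psi_1(k\eta')-\big[\psi_1(k\eta)j(kr)+C_\nu(k\eta)^{-a-1}\big]\psi_0(k\eta'),&t'<t,\\
-C_\nu(k\eta)^{-a-1}\psi_0(k\eta'),&t'>t.\end{cases}
\]
Since $j$ is even and $r\leq R\eta$, we have $\partial_r^n(j(kr)-1)=\eta^{-n}\cO((k\eta)^2)$. By \eqref{eq:small}, the $n$th $r$-derivative of the square bracket is therefore $\eta^{-n}\cO((k\eta)^{1-a})$.

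In the first term for $t'<t$ we have $\eta'\geq\eta$, so the amplitude given by \eqref{eq:small} and \eqref{eq:all} is $\cO((k\eta)^{a+2}(k\eta)^{-a-1})=\cO(k\eta)$. For $t'>t$ we have $\eta'\leq\eta$, and the amplitude is again $\cO(k\eta)$. Altogether,
\[
\partial_r^nQ(t',k)=\eta^{-n}\sum_\pm e^{\pm i(1-t')k}\cO\big((N\eta)^{1-a}\big).
\]
Now \eqref{eq:source} with $s=1$ yields
\[
|\partial_r^nv_N(t,r)|\lesssim\eta^{-n}(N\eta)^{1-a}N^ac_N(1)=\eta^{-a-n}(N\eta)c_N(1).\qedhere
\]
\end{proof}

\section{Proof of the theorems}\label{sec:proof}

From now on $a=\frac2{p-1}$. In setting (H) we require in addition that $\gamma<p$ unless $p$ is odd, and in setting (L) that $l\geq pl_1$. Define
\[
\|v\|_{X_q}=\|(\rho/\eta)m[v]\|_q+\|m[v]\|_{pq}+\|m[v]\|_\infty .
\]
Then $\|v\|_{X_\infty}\simeq\|v\|_{X(\Gamma_1)}$. Since $a>\frac1{2p}$, Lemmas \ref{lem:out} and \ref{lem:source} and Proposition \ref{prop:G} give
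\begin{equation}\label{eq:linear}
\|\cG F\|_{X_q}+\|\cD EF\|_{X_q}+|\Lambda(F)|\lesssim\|F\|_{Y_q}.
\end{equation}
Set $\cN(v)=\phi(u^1+v)-\phi(u^1)-Vv$ and $\epsilon_1=\min\{1,\frac{p-1}2\}$.

\begin{lemma}\label{lem:nonlin}
We have
\[
\tilde m[Vv]\lesssim(\rho/\eta)^2m[v],\qquad\tilde m[\cN(v)]\lesssim(\rho/\eta)m[v]^{1+\epsilon_1}+m[v]^p .
\]
In particular, $\|Vv\|_{Y_q}\lesssim\|v\|_{X_q}$, and $\|\cN(v)\|_{Y_q}\lesssim\|v\|_{X_q}^{1+\epsilon_1}$ if $\|v\|_{X_q}\lesssim1$.
\end{lemma}

\begin{proof}
The first bound is immediate. Fix $(t,\rho)$ and let $\theta=\kappa(\rho/\eta)^a\lesssim1$ and $w=\rho^av(t,\rho\,\cdot)$. Then
\[
\rho^{a+2}\cN(v)(t,\rho\,\cdot)=\phi(\theta+w)-\phi(\theta)-\phi'(\theta)w .
\]
For $m>0$ consider $H(y)=\phi(\theta+my)-\phi(\theta)-\phi'(\theta)my$ on $[-1,1]$, and let $\bar\gamma=\max\{\gamma,1\}$. If $m\leq\theta/2$, then Taylor's theorem gives
\[
\|H\|_{C^{\bar\gamma}}\lesssim\theta^{p-2}m^2\leq\theta^{p-1-\epsilon_1}m^{1+\epsilon_1}\lesssim(\rho/\eta)m^{1+\epsilon_1}.
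\]
If $m>\theta/2$, then $\|H\|_{C^{\bar\gamma}}\lesssim m^p$, because $\phi$ is homogeneous and locally of class $C^{\bar\gamma}$.

In setting (H) take $m=\|w\|_{C^\gamma}$. The chain rule gives $\|H(w/m)\|_{C^\gamma}\lesssim\|H\|_{C^{\bar\gamma}}$, as required. In setting (L) apply the bound on $H$ at each point with $m=|w|$, and use H\"older's inequality with $l\geq pl_1\geq(1+\epsilon_1)l_1$.
\end{proof}

\subsection{The nonlinear problem}
For $u$ defined on $\Gamma_T$, put
\[
v(t,x)=T^a(u-u^T)(Tt,Tx),\qquad h_T(t,x)=T^ah(Tt,Tx).
\]
Since $T^au^T(Tt)=u^1(t)$, equation \eqref{eq:duhamel} is equivalent to
\begin{equation}\label{eq:v}
v=h_T+\kappa(T^a-1)+a\kappa(T^{a+1}-1)t+\cD E(Vv+\cN(v))\quad\text{in }\Gamma_1 .
\end{equation}
We split the affine term as
\[
\kappa(T^a-1)+a\kappa(T^{a+1}-1)t=a\kappa(T-1)(1+(a+1)t)+y_T(t).
\]
Then $|y_T(t)|\lesssim|T-1|^2$ for $t\in[0,1]$ and $T\in[\frac12,2]$.

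\begin{prop}\label{prop:fix}
Let $T_1>1$ and suppose that $\|h_T\|_{X_q}\leq\delta$ for all $T\in[\frac12,T_1]$. If $\delta$ is small enough, then there are $T$, $v$, $F$ with $|T-1|+\|v\|_{X_q}+\|F\|_{Y_q}\lesssim\delta$ such that \eqref{eq:v} holds and
\begin{equation}\label{eq:fix}
v=h_T+y_T+\cG F,\qquad F=V(h_T+y_T)+\cN(v).
\end{equation}
\end{prop}

\begin{proof}
Let $\mathcal K$ be the set of real radial $F$ on $\Gamma_1$ with $\|F\|_{Y_q}\leq M_1\delta$. It is convex, and it is bounded in $L^{l_0}(\Gamma_1)$ by \eqref{eq:Ll0}. It is closed there by Fatou's lemma and the lower semicontinuity of the $\cY$ norm under almost everywhere convergence. So $\mathcal K$ is compact and metrizable in the weak topology of $L^{l_0}$. For $F\in\mathcal K$ define
\[
T=1-\frac{\Lambda(F)}{a\kappa},\qquad v=h_T+y_T+\cG F,\qquad\mathcal F(F)=V(h_T+y_T)+\cN(v).
\]
By \eqref{eq:linear}, $|T-1|+\|v\|_{X_q}\lesssim M_1\delta$ if $M_1\geq1$ and $M_1\delta$ is small. Lemma \ref{lem:nonlin} gives
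\[
\|\mathcal F(F)\|_{Y_q}\leq C\delta+C(M_1\delta)^{1+\epsilon_1}.
\]
We choose first $M_1$ large and then $\delta$ small. Then $T\in[\frac12,T_1]$ and $\mathcal F$ maps $\mathcal K$ into itself.

To prove continuity, let $F_n\rightharpoonup F$ in $\mathcal K$. For fixed $N,t,r$, both $\Lambda_N(F)$ and the term $v_N(t,r)$ from the proof of Proposition \ref{prop:G} are integrals of $EF$ against bounded kernels, with bounds uniform in $r$. So they converge along the sequence, and $v_N(t,\cdot)$ converges boundedly. By \eqref{eq:Lambda} and \eqref{eq:piece}, the sums over $N$ converge uniformly on $\mathcal K$, the second one in $\cX$ on each annulus. Hence the corresponding times satisfy $T_n\to T$, and $\cG F_n\to\cG F$ in measure. Also $h_{T_n}\to h_T$ in measure, since dilations act continuously on $L^1$. Therefore $\mathcal F(F_n)\to\mathcal F(F)$ in measure. This sequence is bounded in $L^{l_0}$, so it converges weakly.

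By the Schauder--Tychonoff theorem, $\mathcal F$ has a fixed point $F$, which gives \eqref{eq:fix}. In $\Gamma_1$ we then have $V\cG F+F=Vv+\cN(v)$, and $-\Lambda(F)=a\kappa(T-1)$. So \eqref{eq:v} follows from \eqref{eq:Geq} and finite speed of propagation.
\end{proof}

\subsection{Uniqueness}
By scaling it is enough to consider $\Gamma_1$.

\begin{lemma}\label{lem:unique}
There is $\delta_1>0$ with the following property. Let $u_1,u_2$ be radial solutions with the same data in $\Gamma_1\cap\{t\leq t_0\}$, where $t_0<1$. Assume that one of the following holds for $i=1,2$.
\begin{enumerate}
\item $\sigma>0$ and $|u_i|\leq\delta_1|x|^{-a}+C$ for some $C$.
\item We are in setting {\rm(L)} and $\|1_{\{t\leq t_0\}}m[u_i]\|_{2p}<\infty$.
\end{enumerate}
Then $u_1=u_2$.
\end{lemma}

\begin{proof}
Let $w=u_1-u_2$. Suppose that $w=0$ for $t<t_1$, and let $I=[t_1,t_2]\subset[0,t_0]$. For $t\leq t_2$ we have $w=\cD EF$ with $F=1_I(\phi(u_1)-\phi(u_2))$. It suffices to show that $w=0$ on $I$ when $|I|$ is below a threshold that does not depend on $t_1$.

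(1) Choose $\tilde a\geq a$ with $\frac{d-3}2<\tilde a<\frac{d-1}2$. We apply Section \ref{sec:free} with $\tilde a$ in place of $a$, $\gamma=0$, and $q=\infty$. The quantity $W=\esssup_{t\in I}|x|^{\tilde a}|w|$ is finite, and
\[
\mu(t,\rho)\lesssim(\delta_1^{p-1}+C^{p-1}\rho^2)W1_I(t).
\]
Since $\mu$ is supported in $\rho\lesssim1$, where $\rho^2/L\lesssim1$, \eqref{eq:cN} gives $\|c\|_\infty\lesssim(\delta_1^{p-1}+C^{p-1}|I|)W$. By Lemma \ref{lem:out}(2), $W\leq W/2$ if $\delta_1$ and $|I|$ are small.

(2) H\"older's inequality gives $\tilde m[F]\lesssim1_I(m[u_1]+m[u_2])^{p-1}m[w]$. By \eqref{eq:linear},
\[
\|1_Im[w]\|_{2p}\lesssim\|1_I(m[u_1]+m[u_2])\|_{2p}^{p-1}\|1_Im[w]\|_{2p}.
\]
The first factor on the right tends to zero with $|I|$.
\end{proof}

The solutions from Proposition \ref{prop:fix} belong to these classes. For $\sigma>0$, so does every radial solution that is the restriction of a continuous $\cH$-valued function. This follows from the bound $|x|^a|f|\lesssim\|f\|_{\dot H^{s_c}}$, which Lemmas \ref{lem:out} and \ref{lem:free} provide, together with the density of bounded functions and the compactness of $[0,t_0]$.

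\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use setting (H) with $q=\infty$. For $T\leq T_1$ we have $\|h_T\|_{X(\Gamma_1)}=\|h\|_{X(\Gamma_T)}\leq\delta$. So Proposition \ref{prop:fix} gives the existence statement in (1).

Suppose that $(T,u)$ and $(T',u')$ both satisfy the conclusion and $T\leq T'$. By Lemma \ref{lem:unique}, $u=u'$ in $\Gamma_T$. Hence $|u^T-u^{T'}|\lesssim\delta|x|^{-a}$ in $\Gamma_T$. Taking $|x|=\frac12(T-t)$ and letting $t\to T-$ shows that $T=T'$ if $\delta_0$ is small.

For (2), fix $\eta_0\in(0,1]$ and consider the $\epsilon$-weight $\omega(x)=\max\{x/\eta_0,\eta_0/x\}^\epsilon$. Write
\[
|w|_\omega=\esssup\frac{m[w](t,\rho)}{\omega(\eta)}\simeq e_1^*[w](1-\eta_0).
\]
Since $\omega\geq1$, both $|v|_\omega$ and $|h_T|_\omega$ are finite. Since $\epsilon<a$, a function $w$ of $t$ alone satisfies $|w|_\omega\lesssim\eta_0^\epsilon\sup|w|$. By Lemma \ref{lem:out}(2), Lemma \ref{lem:source}, and Proposition \ref{prop:G}, every radial source $F'$ satisfies
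\begin{equation}\label{eq:weighted}
|\cG F'|_\omega+|\cD EF'|_\omega\lesssim\esssup\frac{\tilde m[F'](t,\rho)}{\omega(\eta)} .
\end{equation}
Lemma \ref{lem:nonlin} gives $\tilde m[\cN(v)]\lesssim\delta^{\epsilon_1}m[v]$. So \eqref{eq:fix} and \eqref{eq:weighted} imply
\[
|v|_\omega\lesssim|h_T|_\omega+\delta^2\eta_0^\epsilon+\delta^{\epsilon_1}|v|_\omega ,
\]
and the last term can be absorbed. In the other direction, we solve \eqref{eq:v} for $h_T$ and use $\tilde m[Vv+\cN(v)]\lesssim m[v]$ in \eqref{eq:weighted}. This gives
\[
|h_T|_\omega\lesssim|v|_\omega+|T-1|\eta_0^\epsilon .
\]
Undoing the scaling proves the two-sided bound. The convergence criterion follows because, for bounded $e_T[w]$, we have $e_T[w]\to0$ if and only if $e_T^*[w]\to0$.

The last estimate used only \eqref{eq:v}, $T\in[\frac12,2]$, and $\|v\|_{X(\Gamma_1)}\leq1$. With the weight $\omega=1$, the same argument proves (3).
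\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sobolev}]
Take $q=2$. If $\sigma>0$, we use setting (H). A suitable $\gamma$ exists because $\sigma-\frac12<p$ or $p$ is odd. If $\sigma\leq0$, we use setting (L) with $l_1$ close to $1$ and $\cX=L^{\max\{2,pl_1\}}$. This is possible because $-\sigma<\min\{\frac12,\frac1p\}$.

The norm of $\cH$ is scale invariant. So Lemmas \ref{lem:free} and \ref{lem:out} give $\|h_T\|_{X_2}\lesssim\delta$ for all $T>0$, and Proposition \ref{prop:fix} yields $T$, $v$, $F$. All three terms in $v=h_T+y_T+\cG F$ are dominated by envelopes with $\|c\|_2\lesssim\delta$.

Let $l$ be as in \eqref{eq:strich}, and form $m[v]$ with $\cX=L^l$. Put $\beta=\frac dl-a+\frac12\geq0$. Since $l\geq2$,
\[
\frac1\eta\,\frac{\|v(t)\|^2_{L^l(\BB_{R\eta})}}{\|u^1(t)\|^2_{L^l(\BB_{R\eta})}}\lesssim\frac1\eta\sum_\rho\Big(\frac\rho\eta\Big)^{2(\frac dl-a)}m[v]^2=\sum_\rho\frac1\rho\Big(\frac\rho\eta\Big)^{2\beta}m[v]^2 .
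\]
We have $a+\beta>\frac12$ and $-\frac1l<\sigma$. So Lemma \ref{lem:out}(1) bounds the integral over $t$ by a constant times $\delta^2$. This is \eqref{eq:strich}.

It remains to prove \eqref{eq:normconv}. By Lemma \ref{lem:nonlin}, $F'=Vv+\cN(v)$ satisfies $\|F'\|_{Y_2}\lesssim\delta$. For an interval $I\subset[0,1]$ let
\[
\Phi_I=\int_Ie^{-it'|\nabla|}EF'(t')\,dt',
\]
and let $c$ be the envelope of $1_IF'$ from Lemma \ref{lem:source}. By \eqref{eq:planch} and \eqref{eq:source},
\[
N^{2s_c-2}\|P_N\Phi_I\|_{L^2}^2\lesssim N^{2s_c-2}N^{1-d}N^{2a+2}\|c_N\|_{L^2}^2=N\|c_N\|_{L^2}^2 .
\]
Thus $\|\Phi_I\|_{\dot H^{s_c-1}}\lesssim\|1_IF'\|_{Y_2}$, which tends to zero with $|I|$. It follows that $t\mapsto(\cD EF')[t]$ is continuous with values in $\cH$ on the closed interval $[0,1]$, with norm $\lesssim\delta$.

The same holds for $h_T$, and for the affine term in \eqref{eq:v} after multiplication by a spatial cutoff. So $v[t]$ is the restriction of a function in $C([0,1];\cH)$ of norm $\lesssim\delta$. A fixed smooth pair has $\cH(\BB_{R\eta})$ norm $O(\eta^a)$, as one sees by cutting it off at scale $\eta$. We approximate the value at $t=1$ by smooth pairs and conclude that $\|v[t]\|_{\cH(\BB_{R\eta})}\to0$.
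\end{proof}

\appendix

\section{Properties of the space $\cB$}

\begin{proof}[Proof of Proposition \ref{prop:B}]
(1) By scaling we may take $T=1$. The map $t\mapsto h(t)$ is continuous in $\mathcal S'$, so $|h(t)|\leq\|(f,g)\|_\cB|x|^{-a}$ for every $t$. Since $a<d$, both $h_N$ and $P_{\leq N}h$ are bounded by a constant times $N^a\|(f,g)\|_\cB$. Thus $h=\sum_Nh_N$. By Lemma \ref{lem:free}, $h$ is dominated by an envelope with $\|c\|_\infty\lesssim\|(f,g)\|_\cB$. Now apply Lemma \ref{lem:out}(2) with $\omega=1$.

For (2) and (3) we use the following consequence of Lemma \ref{lem:free}. Suppose that $|h_N(t,0)|\leq AN^a$ for all $N,t$, and that $P_{\leq N}h(t)\to0$ locally uniformly as $N\to0$. Then, because $0<a<\frac{d-1}2$,
\[
|h(t,r)|\lesssim A\sum_NN^a\la Nr\ra^{-\frac{d-1}2}\lesssim Ar^{-a}.
\]

(2) Let $\|(f,g)\|_Z\leq1$. The functions $N^{-a}h(t,\cdot/N)$, $t\in\RR$, $N\in2^{\mathbb Z}$, lie in a fixed bounded subset of $\mathcal S'$. We test them against the translates by $|y|\leq1$ of the kernels of $P_1$ and $P_{\leq1}$. This gives $|h_N(t,0)|\lesssim N^a$, and $|P_{\leq N}h(t,x)|\lesssim N^a$ for $|x|\leq1/N$.

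(3) Let the data have norm at most $1$ and support in $\BB_1$. The value $h_N(t,0)$ is a sum of pairings of $f$ and $N^{-1}g$ with kernels $K(\pm t,\cdot)$ as in \eqref{eq:K}. If $N\geq1$ and $|t|\leq2$, the $L^1$ bound in \eqref{eq:K} gives $|h_N(t,0)|\lesssim N^{\frac{d-1}2-\sigma}=N^a$. If $N\geq1$ and $|t|>2$, these kernels and their derivatives decay rapidly in $N$ on $\BB_{3/2}$, uniformly in $t$. If $N\leq1$, the kernels and their derivatives are $O(N^d)$, so $|h_N(t,0)|\lesssim N^{d-1}\leq N^a$. Finally, $P_{\leq N}h(t)\to0$ uniformly because $h(t)$ has compact support.

(4) For $\delta>0$ consider the radial free wave
\[
h(t,r)=\delta\sum_{n\geq0}2^{na}\cos(2^nt)j(2^nr).
\]
By \eqref{eq:j}, its data have norm $\lesssim\delta$ in $\cB$, and $h$ is continuous for $r>0$. For $r=2^{-n}$,
\[
r^ah(t,r)=\delta\sum_{i\geq-n}2^{ia}j(2^i)\cos(2^it/r),\qquad\text{where}\quad\sum_{i\in\mathbb Z}2^{ia}|j(2^i)|<\infty .
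\]
Hence the mean value of $e^{-it/r}r^ah(t,r)$ over $t\in[T-(L+1)r,T-r]$ equals $\frac\delta2j(1)+O(\delta/L)$, uniformly in $n$ and $T$. Since $j(1)\geq\cos1>0$, fixing $L$ large shows that the essential upper limit of $e_T[h](t)$ as $t\to T-$ is $\gtrsim\delta$ for every $T>0$. By (1), this persists under perturbations whose $\cB$ norm is a small multiple of $\delta$. The claim now follows from Theorem \ref{thm:main}(2).
\end{proof}

\end{document}
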